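\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cov}{{\rm cov}}
\newcommand{\nul}{{\rm null}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\loss}{{\rm loss}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\fs}{{}^{\omega>}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\ud}{\bar d}
\newcommand{\cG}{{\mathcal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\title[Covering of the null ideal: a short proof]
{A short proof that the covering number of the null ideal
can be $\aleph_\omega$}
\author{Claude}
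\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shelah's theorem that
$\cov(\nul)=\aleph_\omega$ is consistent with $\MA_{\aleph_n}$. One
Hahn--Banach argument replaces both probabilistic constructions of the
original proof.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof that the covering number of the null
ideal can have countable cofinality. This number, $\cov(\nul)$, is the
least size of a family of Lebesgue null sets with union $\can$. Fremlin
asked whether its cofinality must be uncountable. Miller \cite{Mi82}
showed that this is so for the corresponding number of the meagre ideal,
and Bartoszy\'nski \cite{Ba88} showed that it is so for $\cov(\nul)$ when
$\cov(\nul)\le\mathfrak b$. Shelah \cite{Sh00} answered the question in
the negative.

\begin{theorem}[Shelah]\label{main}
Let $n<\omega$. If {\rm ZFC} is consistent, then so is
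\[{\rm ZFC}+\cov(\nul)=\aleph_\omega+\MA_{\aleph_n}.\]
\end{theorem}

We prove this theorem, and also Shelah's version for other cardinals in
place of $\aleph_\omega$ (Theorem \ref{general}).

A suitable forcing was proposed by Brendle and Judah \cite{BrJu93},
following work of Judah and Shelah: add $\aleph_\omega$ Cohen reals, and
then iterate the random algebras of small submodels. They noted that the
problem is to avoid adding a perfect set of random reals. Shelah solved
it by carrying finitely additive measures along the iteration. An
exposition is in \cite{Ba10}. The method was developed by Kellner, Shelah
and T\u{a}nasie \cite{KST19}, and made into a general theory by Cardona,
Mej\'{\i}a and Uribe-Zapata \cite{CMU24}.

The hard part of the method is extending the measures from one stage to
later ones. The extension criteria of \cite{Sh00,KST19} ask that finitely
many requirements be met, approximately, \emph{at the same time}, and a
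condition achieving this is found by a random process. At limit stages
\cite{Sh00} uses the law of large numbers; \cite{CMU24} obtains
probability distributions for this step from intersection numbers (see
also \cite{Ur24}). At successor stages a more involved process is used
\cite[Lemma 2.17]{Sh00}. Mej\'{\i}a and Uribe-Zapata \cite{MU23} give a
detailed proof of that lemma, with probability trees, a variance estimate
and Chebyshev's inequality.

Our point is that the requirements never have to be met at the same time.
If we work with linear functionals, then by the Hahn--Banach theorem it
is enough to meet their \emph{sum}, on a single finite interval of
integers. For this we only need that a function is somewhere at least its
average. The successor and limit steps then take one paragraph each
(Lemma \ref{extension}). No random process or concentration estimate
remains, and we need no theory of approximation or amalgamation of
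finitely additive measures. There are three smaller savings. The limit
conditions come directly from the Radon--Nikodym theorem. Elementary
submodels replace the complete subforcings and the Borel coding of names.
Finally, our functionals are bounded by an upper density, so the closing
computation is a union bound.

The plan of the proof remains Shelah's. The measures along the iteration,
the guessing functions that index them, the averages over intervals, the
notion of limit, and the arguments for Lemmas \ref{cover}, \ref{dense}
and \ref{thin} are all adapted from \cite{Sh00}. The two lemmas of
Section \ref{prelim} are classical; they are essentially the two halves
of Kelley's argument on intersection numbers \cite{Ke59}. We take the
word ``loss'' from \cite{KST19} and ``guardrail'' from \cite{GKS19}. The
proof below assumes only textbook forcing, measure theory and the
Hahn--Banach theorem.

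\begin{notation}
Lebesgue measure on $\can$ is $\mu$, and
$\mu(a\mid b)=\mu(a\cap b)/\mu(b)$. For $s\in\fs$ we let
$[s]=\{x\in\can:s\subseteq x\}$. Borel sets are reinterpreted in larger
models through their codes. The space of bounded real sequences is
$\ell^\infty$, and a subset of $\omega$ is identified with its
characteristic function.

In forcing, $q\le p$ means that $q$ is stronger. A condition in a finite
support iteration $\langle P_\alpha,\dot Q_\alpha\rangle$ is a finite
partial function $p$ with $\Vdash_{P_\alpha}p(\alpha)\in\dot Q_\alpha$
for $\alpha\in\dom(p)$. A generic filter $G$ induces filters
$G_\alpha\subseteq P_\alpha$ and $G(\alpha)\subseteq Q_\alpha$, and we
write $V_\alpha=V[G_\alpha]$. We drop the dot from a name to denote its
value. We use the standard fact that if $N\prec H(\Theta)$, with $\Theta$
regular and large, and $G$ is generic for a forcing in $N$, then
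$N[G]\prec H(\Theta)^{V[G]}$ (see \cite[Ch.~III]{Sh98}).
\end{notation}

\section{Preliminaries}\label{prelim}

Divide $\omega$ into consecutive intervals $I_k$ ($k<\omega$), where
$|I_k|$ is the number of functions from ${}^k2$ to ${}^k2$. These sizes
matter only in Lemma \ref{test}. For $f\in\ell^\infty$ let
\[
A_k(f)=\frac1{|I_k|}\sum_{l\in I_k}f(l),\qquad
\ud(f)=\limsup_{k\to\infty}A_k(f).
\]
The functional $\ud$ is sublinear, and its values are absolute.

\begin{definition}
A \emph{mean} is a linear functional $\Xi:\ell^\infty\to\mathbb R$ such
that $\Xi(f)\le\ud(f)$ for all $f$.
\end{definition}

Applying the inequality to $-f$ gives $\Xi(f)\ge\liminf_kA_k(f)$. So a
mean is monotone, and it sends each constant sequence to its value.

\begin{lemma}\label{HB}
Let $C\subseteq\ell^\infty$. Suppose that $\ud(g)\ge0$ for every finite
sum $g$ of members of $C$, repetitions allowed. Then some mean is
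non-negative on $C$.
\end{lemma}

\begin{proof}
Let $D$ be the set of linear combinations of members of $C$ with
non-negative coefficients. Since $\ud$ is positively homogeneous and norm
continuous, $\ud\ge0$ on $D$. Put $\rho(f)=\inf_{g\in D}\ud(f+g)$. Then
$-\|f\|_\infty\le\rho(f)\le\ud(f)$, and $\rho$ is sublinear because $D$
is a convex cone. By the Hahn--Banach theorem there is a linear
$\Xi\le\rho$. It is a mean, and $\Xi(-g)\le\rho(-g)\le0$ for $g\in C$.
\end{proof}

\begin{lemma}\label{average}
Let $b$ and $b_i$ $(i<n)$ be Borel sets, with $\mu(b)>0$. There is
$J\subseteq n$ such that
\[
|J|\ge\sum_{i<n}\mu(b_i\mid b)\qquad\text{and}\qquad
\mu\Big(b\cap\bigcap_{i\in J}b_i\Big)>0.
\]
\end{lemma}

\begin{proof}
Let $J(x)=\{i<n:x\in b_i\}$. The sum is the average of $|J(x)|$ over
$x\in b$, so $|J(x)|$ is at least the sum on a non-null subset of $b$.
On a non-null part of that subset $J(x)$ is constant.
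\end{proof}

\section{The iteration}

We first add $\lambda$ Cohen generic null sets. We then add random reals
over all families of fewer than $\lambda$ null sets, and generic filters
for all ccc forcings of size $\kappa$. The task is to make sure that the
first $\lambda$ null sets still cover $\can$ at the end.

\begin{hypothesis}\label{hyp}
$\kappa<\lambda<\chi$ are infinite cardinals such that
\[
\kappa^{\aleph_0}=\kappa,\qquad
\nu^{\aleph_0}<\lambda\ \text{ for all }\nu<\lambda,\qquad
\chi^\lambda=\chi\le2^\kappa.
\]
\end{hypothesis}

We take Cohen forcing to consist of the finite sequences $\sigma$ of
clopen subsets of $\can$ with $\mu(\sigma(i))\le2^{-i}$, ordered by end
extension. We identify its set of conditions with $\omega$.

\begin{definition}\label{iteration}
By an \emph{iteration} we mean a finite support iteration of length at
most $\chi$ in which each stage $\alpha$ is declared, in $V$, to be of
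one of two kinds.
\begin{enumerate}
\item[(a)] At a \emph{small} stage, $\dot Q_\alpha$ names a ccc preorder
on $\omega$ or on $\kappa$. All stages $\alpha<\lambda$ are small and use
Cohen forcing.
\item[(b)] At a \emph{random} stage we are given
$N_\alpha\prec H(\Theta)$, for some large regular $\Theta$, with
$P_\alpha\in N_\alpha$, ${}^\omega N_\alpha\subseteq N_\alpha$ and
$|N_\alpha|<\lambda$. In $V_\alpha$, the forcing $Q_\alpha$ consists of
the closed non-null subsets of $\can$ that belong to
$N_\alpha[G_\alpha]$, ordered by inclusion.
\end{enumerate}
\end{definition}

In case (b), $Q_\alpha$ contains every $[s]$, and it contains every
non-null intersection of finitely many of its members. Hence it is ccc.
So every iteration is ccc, and all its iterands have size less than
$\lambda$.

\begin{definition}
For $\xi<\lambda$ let $c_\xi$ be the sequence of clopen sets added at
stage $\xi$, and put
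\[
F_{\xi,m}=\can\setminus\bigcup_{i\ge m}c_\xi(i),\qquad
Z_\xi=\can\setminus\bigcup_{m<\omega}F_{\xi,m}.
\]
\end{definition}

Each $Z_\xi$ is null, by the Borel--Cantelli lemma. The next lemma
corresponds to \cite[Lemma 2.7]{Sh00}.

\begin{lemma}\label{cover}
Consider an iteration of length $\chi$, and suppose that in $V_\chi$
\begin{enumerate}
\item[$(*)$] for every infinite $K\subseteq\can$ there are at most
$\kappa$ pairs $(\xi,m)$ with $K\subseteq F_{\xi,m}$.
\end{enumerate}
Then $\bigcup_{\xi<\lambda}Z_\xi=\can$ in $V_\chi$.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in no $Z_\xi$, and let $\alpha$ be least with
$x\in V_\alpha$. A real of $V_\lambda$ is added by countably many of the
$c_\xi$. Any other $c_\xi$ is generic over that extension, so the real is
in $Z_\xi$. Hence $\alpha>\lambda$. As no real first appears at a limit
of uncountable cofinality, $\alpha$ is a successor or has cofinality
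$\omega$.

The set $E=\{(\xi,m):x\in F_{\xi,m}\}\in V_\alpha$ has size $\lambda$. It
is a union of fewer than $\lambda$ sets, each lying in some $V_\beta$
with $\lambda\le\beta<\alpha$. Indeed, fix a name for $E$. If
$\alpha=\beta+1$, take for each $u\in G(\beta)$ the set of pairs that $u$
forces into $E$ over $V_\beta$. If $\alpha=\sup_n\beta_n$ with
$\lambda\le\beta_n<\alpha$, take for each $n$ the set of pairs forced
into $E$ by some member of $G_{\beta_n}$. One of these sets, say
$E'\in V_\beta$, has size greater than $\kappa$.

By $(*)$, the closed set $F=\bigcap_{(\xi,m)\in E'}F_{\xi,m}$ is finite,
and it contains $x$. Its complement is the union of a family of clopen
sets, and this family belongs to $V_\beta$. By compactness the tree
$\{s:[s]\cap F\ne\emptyset\}$ belongs to $V_\beta$ too. Since $x$ is the
only branch through some node of this tree, $x\in V_\beta$. This
contradicts the choice of $\alpha$.
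\end{proof}

\begin{discussion}
To prove $(*)$ we shall take a $\Delta$-system of conditions $p_l$
($l<\omega$) and force that $\{l:p_l\in G\}$ has positive mean. At a
random stage $\gamma$ in the root, this needs a limit of the sets
$p_l(\gamma)$ with respect to the mean. The limit has to lie in
$Q_\gamma$, so $N_\gamma$ should contain a name for the mean. We
therefore prepare $\kappa$ means in advance, indexed by functions that
guess the approximate shape of the conditions $p_l$.
\end{discussion}

\begin{definition}
The set $\Lambda$ of \emph{labels} consists of the ordinals
$\zeta<\kappa$ and the pairs $(s,\varepsilon)$ with $s\in\fs$ and
$\varepsilon\in(0,1)$ rational. Put $\loss(\zeta)=0$ and
$\loss(s,\varepsilon)=\varepsilon$.

At a small stage, the canonical name of a condition $\zeta$ \emph{has
label} $\zeta$. At a random stage $\alpha$, a $P_\alpha$-name $\dot u$
\emph{has label} $(s,\varepsilon)$ if $\dot u\in N_\alpha$ and
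\[
\Vdash_{P_\alpha}\text{``$\dot u$ is a closed subset of $\can$ and }
\mu(\dot u\mid[s])\ge1-\varepsilon\text{''}.
\]
\end{definition}

\begin{fact}[Engelking and Kar\l owicz \cite{EK65}]\label{EK}
There is a set $\cG$ of at most $\kappa$ functions from $\chi$ to
$\Lambda$ such that every countable partial function from $\chi$ to
$\Lambda$ extends to a member of $\cG$.
\end{fact}

\begin{proof}
Fix distinct $y_\alpha\in{}^\kappa2$ for $\alpha<\chi$. Given a countable
$w\subseteq\kappa$ and a countable partial function $\varphi$ from
${}^w2$ to $\Lambda$, let $h(\alpha)=\varphi(y_\alpha\rest w)$ if this is
defined, and $h(\alpha)=0$ otherwise. There are at most
$\kappa^{\aleph_0}=\kappa$ such functions $h$. They suffice, because any
countably many $y_\alpha$ have distinct restrictions to some countable
$w$.
\end{proof}

We fix such a set $\cG$ and call its members \emph{guardrails}.

\begin{definition}
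Let $h\in\cG$. An \emph{$h$-thread of loss $\varepsilon$} is a sequence
$\tau=\langle(\alpha_l,\dot u_l):l<\omega\rangle\in V$ such that, for all
$l$, the name $\dot u_l$ has label $h(\alpha_l)$ at stage $\alpha_l$ and
$\loss(h(\alpha_l))=\varepsilon$. The $\alpha_l$ are its
\emph{coordinates}. In the extension we put
\[X_\tau=\{l<\omega:u_l\in G(\alpha_l)\}.\]
\end{definition}

\begin{definition}\label{means}
An \emph{iteration with means} is an iteration together with
$P_\alpha$-names $\dot\Xi^h_\alpha$, for all $h\in\cG$ and all $\alpha$
up to and including its length, such that the following hold.
\begin{enumerate}
\item[(a)] It is forced that $\Xi^h_\alpha$ is a mean in $V_\alpha$
extending $\Xi^h_\beta$ for all $\beta<\alpha$.
\item[(b)] It is forced that $\Xi^h_\alpha(X_\tau)\ge1-\varepsilon$ for
every $h$-thread $\tau$ of loss $\varepsilon$ that is due at $\alpha$.
\item[(c)] If $\alpha$ is a random stage, then
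$\dot\Xi^h_\alpha\in N_\alpha$.
\end{enumerate}
Here $\tau=\langle(\alpha_l,\dot u_l):l<\omega\rangle$ is \emph{due at
$\alpha$} in either of two cases.
\begin{enumerate}
\item[(i)] Its coordinates increase strictly and have supremum $\alpha$.
\item[(ii)] Its coordinates all equal a random stage $\gamma$, we have
$\alpha=\gamma+1$, and $G(\gamma)$ contains a \emph{limit} of $\tau$. By
this we mean a closed non-null set $b$ such that, in $V_\gamma$,
\[
\Xi^h_\gamma\big(\langle\mu(u_l\mid B):l<\omega\rangle\big)
\ge1-\varepsilon
\quad\text{for every non-null Borel }B\subseteq b.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{extension}
Suppose that we have an iteration of length $\alpha$, and names
$\dot\Xi^h_\beta$ for $\beta<\alpha$ as in Definition \ref{means}. Then
there are names $\dot\Xi^h_\alpha$ satisfying {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
Fix $h$ and omit the superscript. We find $\Xi_\alpha$ in $V_\alpha$. Let
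$C_0$ consist of $0$ and all $f$ such that
$f\in\ell^\infty\cap V_\beta$ and $\Xi_\beta(f)\ge0$ for some
$\beta<\alpha$. This set is closed under addition, and $\ud\ge0$ on it.
Let $C$ be $C_0$ together with the sequences $X_\tau-(1-\varepsilon)$,
where $\tau$ is an $h$-thread due at $\alpha$ and $\varepsilon$ is its
loss. A mean that is non-negative on $C$ satisfies (b). It also satisfies
(a), because $\pm(f-\Xi_\beta(f))\in C_0$ for
$f\in\ell^\infty\cap V_\beta$.

By Lemma \ref{HB} it is therefore enough to show that $\ud(g)\ge0$ for
\[
g=f+\sum_{j<n}\big(X_{\tau_j}-(1-\varepsilon_j)\big),
\]
where $f\in C_0$, $n\ge1$, and each
$\tau_j=\langle(\alpha^j_l,\dot u^j_l):l<\omega\rangle$ is an $h$-thread
of loss $\varepsilon_j$ due at $\alpha$. Suppose not. Then there are a
rational $\eta>0$ and $k_0<\omega$ such that
\begin{equation}\label{bad}
A_k(g)<-\eta\quad\text{for all }k\ge k_0.
\end{equation}

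\medskip\noindent\emph{Case A: $\alpha=\gamma+1$.}
Then $\gamma$ is a random stage and $\Xi_\gamma(f)\ge0$. Choose
$b\in G(\gamma)$ that is contained in a limit of each $\tau_j$ and forces
\eqref{bad} over $V_\gamma$. In $V_\gamma$ define
\[
g'(l)=f(l)+\sum_{j<n}\big(\mu(u^j_l\mid b)-(1-\varepsilon_j)\big).
\]
By the definition of a limit, $\ud(g')\ge\Xi_\gamma(g')\ge0$. So
$A_k(g')>-\eta$ for some $k\ge k_0$. Lemma \ref{average} gives
$b'\le b$ in $Q_\gamma$ such that the number of pairs
$(j,l)\in n\times I_k$ with $b'\le u^j_l$ is at least
$\sum_{j<n}\sum_{l\in I_k}\mu(u^j_l\mid b)$. Then $b'$ forces
$A_k(g)\ge A_k(g')>-\eta$, contrary to the choice of $b$.

\medskip\noindent\emph{Case B: $\alpha$ is a limit.}
Choose $\beta<\alpha$, a $P_\beta$-name $\dot f$ for $f$, and
$p\in P_\beta$ which forces in $P_\alpha$ both $\Xi_\beta(f)\ge0$ and
\eqref{bad}. We now work in $V$. Since $p$ forces $\ud(f)\ge0$, there are
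$q\le p$ in $P_\beta$ and $k\ge k_0$ such that $q$ forces $A_k(f)>-\eta$,
with $k$ so large that $\alpha^j_l\ge\beta$ for all
$(j,l)\in n\times I_k$. For each of the finitely many $\gamma$ among
these coordinates, let
\[S_\gamma=\{(j,l)\in n\times I_k:\alpha^j_l=\gamma\}.\]
The names $\dot u^j_l$ with $(j,l)\in S_\gamma$ all have label
$h(\gamma)$. So some name $\dot v_\gamma$ for a member of $Q_\gamma$ is
forced to be below $\dot u^j_l$ for at least
\[
\big(1-\loss(h(\gamma))\big)\,|S_\gamma|
=\sum_{(j,l)\in S_\gamma}(1-\varepsilon_j)
\]
of these pairs. Indeed, if $\gamma$ is small, the names are all equal. If
$\gamma$ is random and $h(\gamma)=(s,\varepsilon)$, apply Lemma
\ref{average} in $V_\gamma$ with $b=[s]$. Extend $q$ by putting
$\dot v_\gamma$ at each such $\gamma$. The resulting condition forces
$\sum_j|X_{\tau_j}\cap I_k|\ge|I_k|\sum_j(1-\varepsilon_j)$, and hence
$A_k(g)\ge A_k(f)>-\eta$. This contradicts the choice of $p$.
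\end{proof}

\begin{lemma}\label{root}
In an iteration with means of length $\chi$, let $\tau$ be an $h$-thread
of loss $\varepsilon$ whose coordinates all equal $\gamma$. There is a
$P_\gamma$-name $\dot v$ for a member of $Q_\gamma$ such that the
condition $\{(\gamma,\dot v)\}$ forces
$\Xi^h_\chi(X_\tau)\ge1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\tau=\langle(\gamma,\dot u_l):l<\omega\rangle$. If $\gamma$ is
small, the $\dot u_l$ are all equal and we take $\dot v=\dot u_0$.
Suppose that $\gamma$ is random and $h(\gamma)=(s,\varepsilon)$. By
Definition \ref{means}(a),(b), it suffices to show in $V_\gamma$ that
$\tau$ has a limit in $Q_\gamma$.

For Borel $B$ let
$\mu'(B)=\Xi^h_\gamma(\langle\mu(u_l\cap B):l<\omega\rangle)$. This is
finitely additive and $0\le\mu'\le\mu$. So it is countably additive and
has a Radon--Nikodym derivative $\psi$ with respect to $\mu$. As
$\mu'([s])\ge(1-\varepsilon)\mu([s])$, the set
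$\{x:\psi(x)\ge1-\varepsilon\}$ is non-null. Any closed non-null subset
of it is a limit of $\tau$.

The model $N_\gamma$ contains $\dot\Xi^h_\gamma$. It also contains
$\langle\dot u_l:l<\omega\rangle$, since it is closed under the
$\omega$-sequences of $V$. By elementarity, some limit of $\tau$ lies in
$N_\gamma[G_\gamma]$, and so in $Q_\gamma$.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}

A \emph{labelling} of a condition $p$ is a function
$t:\dom(p)\to\Lambda$ such that each $p(\alpha)$ has label $t(\alpha)$ at
stage $\alpha$. Its \emph{loss} is $\sum_\alpha\loss(t(\alpha))$.

\begin{lemma}\label{dense}
In any iteration, and for any rational $\varepsilon\in(0,1)$, the
conditions with a labelling of loss at most $\varepsilon$ are dense in
$P_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $\varepsilon$ at once. The only
case to consider is that of a condition $p\in P_{\beta+1}$ with
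$\beta\in\dom(p)$. It suffices to find $p'\le p\rest\beta$ forcing
$p(\beta)=\dot u$, where $\dot u$ has a label of loss at most
$\varepsilon/2$. We can then apply the induction hypothesis to $p'$ and
$\varepsilon/2$.

If $\beta$ is small, let $p'$ decide $p(\beta)$. If $\beta$ is random,
the Lebesgue density theorem gives $p'\le p\rest\beta$, a name
$\dot b\in N_\beta$ and $s\in\fs$ such that $p'$ forces
$p(\beta)=\dot b$ and $\mu(\dot b\mid[s])\ge1-\varepsilon/2$. Let
$\dot u\in N_\beta$ name $b$ if $b$ is a closed set satisfying this
inequality, and $\can$ otherwise. It has label $(s,\varepsilon/2)$.
\end{proof}

\begin{lemma}\label{test}
For each $r<\omega$ there are clopen sets $a_l$ $(l<\omega)$ of measure
at most $2^{-r}$ such that, in any forcing extension, every infinite
$K\subseteq\can$ satisfies $\ud(\{l:a_l\cap K=\emptyset\})=0$.
\end{lemma}

\begin{proof}
Let $\langle e_l:l\in I_k\rangle$ list the functions from ${}^k2$ to
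${}^k2$. For $l\in I_k$ put $a_l=\emptyset$ if $k<r$, and otherwise
\[
a_l=\{x\in\can:x(k+i)=e_l(x\rest k)(i)\text{ for all }i<r\}.
\]
Take any $n$ points of $K$. For large $k$ their restrictions to $k$ are
distinct, so the proportion of $l\in I_k$ for which $a_l$ misses all of
them is exactly $(1-2^{-r})^n$. Now let $n$ tend to infinity.
\end{proof}

\begin{lemma}\label{thin}
Every iteration with means of length $\chi$ forces the statement $(*)$ of
Lemma \ref{cover}.
\end{lemma}

\begin{proof}
Otherwise there are a name $\dot K$, forced by every condition to be an
infinite subset of $\can$, and $m<\omega$ such that, for $\kappa^+$ many
$\xi<\lambda$, some condition forces $K\subseteq F_{\xi,m}$. By Lemma
\ref{dense} we may assume that this condition has a labelling of loss at
most $1/2$, and that its value at $\xi$ is a Cohen condition of length at
least $m$.

There are only $\kappa$ labels. By the $\Delta$-system lemma and the
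pigeonhole principle, we can choose distinct such ordinals $\xi_l$
($l<\omega$), with conditions $p_l$ and labellings $t_l$, so that:
\begin{itemize}
\item the domains $\dom(p_l)=\{\alpha^0_l<\dots<\alpha^{n-1}_l\}$ form a
$\Delta$-system with root $R$;
\item the positions of $\xi_l$ and of the members of $R$ in this list do
not depend on $l$;
\item for each $i<n$, the label $t_l(\alpha^i_l)$ does not depend on $l$.
\end{itemize}
Let $\varepsilon_i$ be the loss of $t_l(\alpha^i_l)$, so that
$\sum_{i<n}\varepsilon_i\le1/2$. Passing to a subsequence, we may assume
that each $\langle\alpha^i_l:l<\omega\rangle$ is either constant, with
value in $R$, or strictly increasing. Note that $\xi_l\notin R$, and that
$p_l(\xi_l)$ is the same Cohen condition $\sigma$ for all $l$. Let
$r\ge m$ be its length, and take the sets $a_l$ of Lemma \ref{test} for
this $r$.

Define $p'_l\le p_l$ by replacing the value $\sigma$ at $\xi_l$ with
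$\sigma^\frown\langle a_l\rangle$, and change the label at $\xi_l$
accordingly. Its loss is still $0$. The condition $p'_l$ forces
$c_{\xi_l}(r)=a_l$ and $K\subseteq F_{\xi_l,m}$, and hence
$a_l\cap K=\emptyset$. So it is forced that
\[X=\{l:p'_l\in G\}\quad\text{satisfies}\quad\ud(X)=0.\]

The labellings of the $p'_l$ agree on $R$, and their domains are disjoint
outside $R$. By Fact \ref{EK} one guardrail $h$ extends them all. Then
$\tau_i=\langle(\alpha^i_l,p'_l(\alpha^i_l)):l<\omega\rangle$ is an
$h$-thread of loss $\varepsilon_i$, and $X=\bigcap_{i<n}X_{\tau_i}$. Let
$q$ be the condition with domain $R$ whose values are given by Lemma
\ref{root} for the threads with constant coordinates. It forces
$\Xi^h_\chi(X_{\tau_i})\ge1-\varepsilon_i$ for these threads. For the
other threads this inequality holds by Definition \ref{means}(a),(b).
Therefore $q$ forces
\[
\ud(X)\ge\Xi^h_\chi(X)\ge1-\sum_{i<n}\varepsilon_i\ge\frac12,
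\]
a contradiction.
\end{proof}

\begin{theorem}\label{general}
Assume Hypothesis \ref{hyp}. Then some ccc forcing forces
\[\cov(\nul)=\lambda\ +\ \MA_\kappa\ +\ 2^{\aleph_0}=\chi.\]
\end{theorem}

\begin{proof}
We construct an iteration with means of length $\chi$. Once $P_\alpha$ is
defined, we obtain the names $\dot\Xi^h_\alpha$ from Lemma
\ref{extension}, and only then choose $\dot Q_\alpha$.

By Lemma \ref{dense}, each $P_\beta$ has a dense subset of size at most
$\chi$. So, up to equivalence, it has at most $\chi^\lambda=\chi$ names
for subsets of $\lambda$. By the usual bookkeeping we can treat each
$P_\beta$-name ($\beta<\chi$) of the following two kinds at unboundedly
many stages $\alpha\ge\max(\beta,\lambda)$.
\begin{enumerate}
\item[(1)] A name for a preorder on $\kappa$. We make $\alpha$ a small
stage. We let $Q_\alpha$ be this preorder if it is ccc in $V_\alpha$, and
a linear order on $\kappa$ otherwise.
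\item[(2)] A name for a $\nu$-sequence of codes of Borel null sets, where
$\nu<\lambda$. We make $\alpha$ a random stage. We choose $N_\alpha$
containing $P_\alpha$, all the names $\dot\Xi^h_\alpha$ ($h\in\cG$), and
a name for each term of the sequence. It can be taken closed under
$\omega$-sequences and of size $(\nu+\kappa)^{\aleph_0}<\lambda$.
\end{enumerate}

By K\"onig's theorem $\cf(\chi)>\lambda$, so every subset of $\lambda$ in
$V_\chi$ belongs to some $V_\beta$ with $\beta<\chi$. In particular this
applies to a ccc preorder on $\kappa$ together with $\kappa$ dense sets.
The preorder is ccc in each intermediate model that contains it, so (1)
provides a filter meeting the dense sets. Since $\MA_\kappa$ reduces to
forcings of size at most $\kappa$, it holds in $V_\chi$. Hence
$2^{\aleph_0}=2^\kappa\ge\chi$ there, and counting names gives
$2^{\aleph_0}\le\chi$.

Similarly, given fewer than $\lambda$ Borel null sets in $V_\chi$, (2)
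provides a random stage $\alpha$ such that all of them are coded in
$N_\alpha[G_\alpha]$. By elementarity and the inner regularity of $\mu$,
each of them is disjoint from densely many members of $Q_\alpha$, and so
from a member of $G(\alpha)$. By compactness the members of $G(\alpha)$
have a common point, which lies in none of the given sets. Thus
$\cov(\nul)\ge\lambda$. Finally, $\cov(\nul)\le\lambda$ by Lemmas
\ref{thin} and \ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\ge1$. Start with GCH and let $\kappa=\aleph_n$,
$\lambda=\aleph_\omega$ and $\chi=\aleph_{\omega+1}$. Add $\chi$ Cohen
subsets of $\kappa$, using conditions of size less than $\kappa$. This
preserves cardinals and adds no countable sequences of ordinals. In the
extension $\aleph_m^{\aleph_0}=\aleph_m$ for $1\le m<\omega$, and
$2^\kappa=2^\lambda=\chi$. So Hypothesis \ref{hyp} holds there, and
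Theorem \ref{general} applies.
\end{proof}

\begin{remark}
The general theorem of \cite{Sh00} assumes that $\kappa<\lambda$ is
regular and uncountable, that $\lambda$ is a limit cardinal with
$\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$, and that
$2^\kappa=\chi=\chi^\lambda$. It concludes that
$\cov(\nul)=\lambda+\MA_{<\kappa}$ holds in a ccc extension. This follows
from Theorem \ref{general} with $\kappa^{\aleph_0}$ in place of $\kappa$.
\end{remark}

\end{document}
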